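\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Art}{\mathbb{A}}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\dist}{\operatorname{dist}}

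\begin{document}

\title[Flat semirings over Artin monoids]
{The finite basis problem for flat semirings over Artin monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $W$ of nonidentity elements of an Artin monoid, let $S(W)$ be the
flat semiring of factors of elements of $W$. We determine exactly when $S(W)$
is finitely based, for every Artin monoid and every $W$, finite or infinite.
This extends the theorem of Gao and Zhou for free monoids, and that of Gao, Ren
and Zhou for free commutative monoids. It covers all trace monoids and positive
braid monoids, where two new obstructions appear. We also strengthen the result
for free monoids: if the strict interior of a word $\bw$ repeats a letter, then
no variety containing $S(\bw)$ and contained in the variety generated by all
flat extensions of groups is finitely based.
\end{abstract}

\maketitle

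\section{Introduction}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is a set with
a semilattice operation $+$ and an associative multiplication that distributes
over $+$ on both sides. No constants are named. A variety is \emph{finitely
based} if finitely many identities define it, and the same term is applied to
an algebra $S$ when the variety $\Var(S)$ generated by $S$ has this property.

A nontrivial ai-semiring is \emph{flat} if it has a multiplicative zero $0$ and
any two distinct elements have sum $0$. A nontrivial semigroup with zero is the
reduct of a flat semiring exactly when it is \emph{$0$-cancellative}, meaning
that each of $ab=ac\ne0$ and $ba=ca\ne0$ implies $b=c$ \cite[Lemma~2.2]{jrz}.
Adjoining a zero to a group $G$ thus gives a flat semiring $\flat(G)$. We write
$\cG$ for the variety generated by all the $\flat(G)$. Jackson~\cite{jac}
solved the finite basis problem for $\flat(G)$ with $G$ finite. Shao and
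Yue~\cite{sy} showed that $\flat(G)$ is nonfinitely based when $G$ has infinite
exponent, and Ma and Gao~\cite{mg} settled the problem for a family of
nilpotent members of $\cG$ built from cyclic groups.

A second source of examples is the flat semiring $S(W)$ of factors of a set $W$
of words, together with its commutative version $S_c(W)$. Jackson, Ren and Zhao
\cite[Problem~7.1]{jrz} asked which of these are finitely based. Gao, Ren and
Zhou~\cite{grzhou} proved that $S_c(W)$ is finitely based exactly when each
word of $W$ has length at most two or is the cube of a letter. After partial
results in \cite{grz,ww,gzint}, Gao and Zhou~\cite{gz} proved that $S(W)$ is
finitely based exactly when no word of $W$ repeats a letter in its
\emph{strict interior}, the part between its first and last letters. An
equivalent condition is that $S(W)$ satisfies
\begin{equation}\label{M}\tag{M}
 xyz+uyv\approx xyz+uyv+uyz .
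\end{equation}

We solve the problem for a class of monoids that has the free and the free
commutative monoids as its two extremes. Let $X$ be a set of \emph{letters},
and choose $m_{ab}=m_{ba}\in\{2,3,\dots,\infty\}$ for distinct $a,b\in X$. The
\emph{Artin monoid} $\Art$ is generated by $X$ subject to the relations
\[
 \underbrace{aba\cdots}_{m_{ab}}=\underbrace{bab\cdots}_{m_{ab}}
 \qquad(m_{ab}<\infty).
\]
When all $m_{ab}$ lie in $\{2,\infty\}$ we obtain the partially commutative, or
\emph{trace}, monoids. The positive braid monoids are also of this form. The
words representing an element $\bw\in\Art$ are its \emph{representatives}, and
they have a common length $\ell(\bw)$.

For a nonempty set $W\subseteq\Art\setminus\{1\}$, let $W^{\leq}$ consist of
all $\br\ne1$ such that $\Art\br\Art$ meets $W$. Put $S(W)=W^{\leq}\cup\{0\}$.
Products are computed in $\Art$ and replaced by $0$ when they fall outside
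$W^{\leq}$, and addition is flat. We write $S(\bw)$ for $S(\{\bw\})$. An
element $\bw\in\Art$ is called
\begin{itemize}
\item \emph{internally linear} if, for each letter $a$, there is at most one
pair $(\bx,\bz)$ of nonidentity elements with $\bw=\bx a\bz$;
\item \emph{plain} if it has only one representative, and no letter is repeated
in it;
\item a \emph{slider} if $\bw=abc$ for letters $a,b,c$ such that
$a\notin\{b,c\}$ and $a$ commutes with $b$ and $c$ (we allow $b=c$);
\item a \emph{hexagon} if $\bw=aba=bab$ for letters $a,b$ with $m_{ab}=3$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $W$ be any nonempty set of nonidentity elements of an Artin monoid. Then
$S(W)$ is finitely based if and only if the following three conditions hold:
\begin{enumerate}[$(1)$]
\item every element of $W$ is internally linear;
\item $W$ contains no slider;
\item if $W$ contains a hexagon, then every element of $W$ of length at least
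four is plain.
\end{enumerate}
\end{theorem}

A free monoid has neither sliders nor hexagons, so there the theorem is that of
\cite{gz}. In a free commutative monoid, (1) leaves only the cubes of letters
and the elements of length at most two, and we recover the result
of~\cite{grzhou} on $S_c(W)$. Condition (1) is always equivalent to \eqref{M},
but in general it is no longer sufficient. In the positive braid monoid on five
strands, the eight-element semiring $S(\sigma_4\sigma_1\sigma_2)$ satisfies
\eqref{M} and is nonfinitely based. Nor can the answer still be read off from
the elements of $W$ one at a time: $S(\sigma_1\sigma_2\sigma_1)$ and
$S(\sigma_1^2\sigma_2^2)$ are finitely based, while
$S(\{\sigma_1\sigma_2\sigma_1,\sigma_1^2\sigma_2^2\})$ is not.

The necessity of (1) is a case of a much more general fact. Write $A^n$ for the
set of products of $n$ elements of $A$.

\begin{theorem}\label{thm:groups}
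Let $\cV$ be a subvariety of $\cG$ that contains a flat semiring $A$ with
$A^4\ne A^5$, or contains $S(\br)$ for some slider $\br$. If $\cV$ does not
satisfy \eqref{M}, then $\cV$ is nonfinitely based.
\end{theorem}

This applies to Rees quotients of arbitrary subsemigroups of groups. It also
says more than \cite{gz} about words: if $\bw$ repeats a letter in its strict
interior, then every variety between $\Var(S(\bw))$ and $\cG$ is nonfinitely
based (Corollary~\ref{cor:interval}).

As in \cite{jrz,gz}, we prove nonfinite basability by finding algebras outside
a variety that satisfy all its identities in few variables. Those papers use
hypergraphs of large girth that are not $2$-colourable. We need only cycles and
paths. The identities behind Theorem~\ref{thm:groups} are conditions for
embeddability in a group, of the kind introduced by Malcev~\cite{malcev}. That
\eqref{M} does not force an arbitrary flat semiring to be finitely based was
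shown in~\cite{gzint}, using two chains joined at their ends; the prefixes of a
hexagon form a poset of the same shape. Our proof of finite basability takes
three ideas from~\cite{gz}: the description of elements by intervals, the use
of Dickson's lemma on lengths of chains, and the reduction to products of seven
factors. The bound in~\cite{gz} on the number of elements that label several
intervals relies on identities that fail when letters commute. We replace it by
Lemma~\ref{lem:blocks}, and hexagons need a separate argument. No result
of~\cite{gz} is assumed.

Section~\ref{sec:prelim} gives a criterion for nonfinite basability and
describes the internally linear elements. Section~\ref{sec:neg} proves
Theorem~\ref{thm:groups} and the necessity of (1)--(3).
Section~\ref{sec:pos} proves their sufficiency.

\section{Preliminaries}\label{sec:prelim}

Every ai-semiring term is a finite sum of words. For a word $\bq$ and a term
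$\bu$, the \emph{inequality} $\bq\preceq\bu$ is the identity
$\bu\approx\bu+\bq$. Each identity is equivalent to finitely many inequalities
in the same variables. A flat semiring satisfies $\bq\preceq\bu$ exactly when
every assignment that gives all summands of $\bu$ one nonzero value gives that
value to $\bq$.

We use the following known results.
\begin{enumerate}[(F1)]
\item The variety generated by all flat semirings is finitely based, and its
subdirectly irreducible members are flat \cite[Lemma~2.1]{jrz}.
\item An Artin monoid embeds in the group with the same
presentation~\cite{paris}. (The case of infinite $X$ follows from the finite
case, since a derivation uses finitely many letters.)
\item The identities in $k$ fixed variables of a finite algebra of finite type
follow from finitely many of them (Birkhoff; see \cite[\S V.4]{bs}).
\item Every subset of $\mathbb N_0^s$ has finitely many minimal elements in the
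componentwise order (Dickson's lemma~\cite{dickson}).
\end{enumerate}
Collapsing a multiplicative ideal of a flat semiring is a semiring
homomorphism. Hence (F2) shows that $S(W)$ is a flat semiring in $\cG$, and
$S(\br)\in\Var(S(W))$ for all $\br\in W^{\leq}$.

Let $\cV$ be a variety and $Y$ a set of variables. A \emph{test} consists of an
assignment of $Y$ in a flat member of $\cV$ and a nonzero element of that
member, called the \emph{root}. A word \emph{passes} the test if its value is
the root.

\begin{lemma}\label{lem:criterion}
Suppose that for arbitrarily large finite sets $F$ there are an inequality
$\bq\preceq\bu$ of $\cV$ over a finite set $Y$, distinct variables $y_f\in Y$,
and nonempty families $\Phi_f$ of tests $(f\in F)$ with the properties below.
Here $\Phi_f$ \emph{accepts} a word if the word omits $y_f$ and passes every
test in $\Phi_f$.
\begin{enumerate}[\upshape(i)]
\item Every accepted word has length three.
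\item A word accepted by some $\Phi_f$ is accepted by every $\Phi_g$ for which
it omits $y_g$.
\item Each summand of $\bu$ is accepted by some $\Phi_f$, and $\bq$ is accepted
by none.
\end{enumerate}
Then $\cV$ is nonfinitely based.
\end{lemma}

\begin{proof}
Fix $k$ and take $|F|>3k+9$. Let $L$ be the set of accepted words. By (ii), a
word omitting $y_f$ lies in $L$ exactly when it passes all tests in $\Phi_f$. A
\emph{context} of $\bs\in Y^+$ is a pair $(\ba,\bb)$ of possibly empty words
with $\ba\bs\bb\in L$. Let $T$ be the quotient of $Y^+$ in which words with the
same contexts are identified. By (i), the words without a context form a zero
of $T$.

Suppose that $\bs$ and $\bt$ have one context in common, and let $(\ba,\bb)$ be
any context of $\bs$. The three words of $L$ involved all omit some $y_f$. By
$0$-cancellation, $\bs$ and $\bt$ have equal values in each test of $\Phi_f$,
so $\ba\bt\bb\in L$. Thus words with a common context are equal in $T$. It
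follows that $T$ is $0$-cancellative, hence a flat semiring, and that $L$ is a
single nonzero element of $T$. By (iii), $T$ fails $\bq\preceq\bu$.

Now let $\bq'\preceq\bu'$ be an inequality of $\cV$ in at most $k$ variables,
and take an assignment in $T$ under which $\bu'$ is nonzero. Lift it to a
substitution $\theta$ of words for variables, representing zero by the fourth
power of a variable. Each $\theta(x)$ involves at most three variables. The
images of the summands of $\bu'$ have a common context $(\ba,\bb)$, and some
$y_f$ is omitted by $\ba\bb$ and by every $\theta(x)$. Since $\cV$ satisfies
$\ba\theta(\bq')\bb\preceq\ba\theta(\bu')\bb$, the word $\ba\theta(\bq')\bb$
passes all tests in $\Phi_f$, so it lies in $L$. Hence $\bq'$ and $\bu'$ have
the same value in $T$. We have shown that $T\notin\cV$ satisfies all identities
of $\cV$ in $k$ variables, and $k$ was arbitrary.
\end{proof}

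If $\br=\bx\by\bz$ in $\Art$ with $\bx,\by,\bz\ne1$, we call $\by$ an
\emph{inner factor} of $\br$ and $(\bx,\bz)$ an \emph{inner occurrence} of
$\by$. Proper prefixes and suffixes are understood to differ from $1$. A
\emph{left swap} interchanges the first two letters of a representative when
they are distinct and commute. \emph{Right swaps} are defined dually.

\begin{lemma}\label{lem:linear}
Let $\br$ be internally linear.
\begin{enumerate}[\upshape(a)]
\item Every factor of $\br$ is internally linear, and every inner factor has
only one inner occurrence.
\item An inner factor that is also a proper prefix or a proper suffix is a
letter.
\item Unless $\br$ is a hexagon, each application of a defining relation to a
representative of $\br$ is a left or right swap. No proper factor of $\br$ is a
slider or a hexagon.
\end{enumerate}
Moreover, an element of length at most three that is not a slider is internally
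linear and has at most two representatives.
\end{lemma}

\begin{proof}
In (a), the first claim follows by cancellation. For the second, apply the
definition to the first letter of a representative of the factor. For (b),
suppose that $\br=\by a\bv=\bx\by a\bz$ with $\bx,\by,\bz,\bv\ne1$. Then the
letter $a$ has two inner occurrences. Suffixes are treated dually.

For (c), let $\br=\bx(aba\cdots)\bz=\bx(bab\cdots)\bz$, the relation having
length $m$. If $m\geq4$, then $b$ has inner occurrences after $\bx a$ and after
$\bx ba$. If $m=3$ and $\bx\ne1$, or if $m=2$ and $\bx,\bz\ne1$, then $a$ has
inner occurrences after $\bx$ and after $\bx b$. The case $m=3$, $\bz\ne1$ is
dual. This proves the first claim. The second follows, because in a slider
$bac$ both adjacent pairs commute, and in a longer word one of these pairs is
at neither end.

Finally, consider a nonslider of length three, shorter elements being trivial.
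At most one application of a relation is possible in each representative. So
there are at most two representatives, and if there are two, their middle
letters differ.
\end{proof}

By (a), if all elements of $W$ are internally linear, then $S(W)$ satisfies
\eqref{M}, and the words $xy^2z$ and $xyzyt$ take only the value $0$ in it.
Conversely, if $\bw=\bx a\bz=\bu a\bv$ are different inner occurrences, then
$\bu a\bz\ne\bw$, so $S(\bw)$ fails \eqref{M}.

We next describe factorizations by intervals, following~\cite{gz}. Let $T$ be a
nilpotent flat semiring satisfying \eqref{M}, and let $0\ne\omega\in T$. A
\emph{cut} is a pair $i=(\lambda_i,\rho_i)$ of elements of $T$ with
$\lambda_i\rho_i=\omega$. Either entry determines the other. Write $i<j$ if
$\lambda_i\mu\rho_j=\omega$ for some $\mu\in T$. This element $\mu=\mu_{ij}$ is
unique, and $\lambda_j=\lambda_i\mu_{ij}$. By nilpotence, $<$ is a strict
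partial order. Adjoin a least point $\bot$ and a greatest point $\top$, which
are not counted as cuts, and put
\[
 \mu_{\bot i}=\lambda_i,\qquad \mu_{i\top}=\rho_i,\qquad
 \mu_{\bot\top}=\omega .
\]
For $p<q$ we call $\mu_{pq}$ the \emph{label} of the \emph{interval} $[p,q]$.
The interval is \emph{inner} if $p$ and $q$ are cuts. We have
$\mu_{pq}\mu_{qr}=\mu_{pr}$, and the factorizations of $\omega$ correspond to
the chains from $\bot$ to $\top$.

By \eqref{M} and $0$-cancellation, different inner intervals have different
labels. By nilpotence, $\omega$ labels only $[\bot,\top]$. Hence every
coincidence between labels is recorded by a \emph{link}, that is, a tuple of
cuts of one of three \emph{colours}:
\[
\begin{array}{ll}
 P\text{-link }(i,j,l):& j<l\text{ and }\lambda_i=\mu_{jl};\\
 Q\text{-link }(i,j,l):& l<j\text{ and }\rho_i=\mu_{lj};\\
 R\text{-link }(i,j):& \lambda_i=\rho_j .
\end{array}
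\]
Each link gives an \emph{arrow} $i\to j$ of its colour. The third entry of a
$P$- or $Q$-link is its \emph{pivot}. Let $C(T,\omega)$ be the relational
structure formed by the cuts, their order and the links. For internally linear
$\br$, put $C(\br)=C(S(\br),\br)$. Here we define \emph{levels} by
$\lev i=\ell(\lambda_i)$, $\lev\bot=0$ and $\lev\top=\ell(\br)$.

Call $\br\neq1$ \emph{layered} if it is internally linear and is neither a
slider nor a hexagon.

\begin{lemma}\label{lem:layered}
Let $\br$ be layered, of length $n$. In $C(\br)$ the following hold.
\begin{enumerate}[\upshape(a)]
\item $i<j$ if and only if $\lev i<\lev j$.
\item Either there is at most one $P$-link, or there are exactly two, of the
form $(i,j,l)$ and $(j,i,l)$ with $\lev i=\lev j$. The same holds for
$Q$-links.
\item If $n\geq3$ and $\br$ is not the cube of a letter, there is at most one
$R$-link.
\item If $n\geq4$ and $\br$ is not plain, then there is a $P$-link or a
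$Q$-link, or some letter is both a prefix and a suffix of $\br$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $n\geq3$. By Lemma~\ref{lem:linear}, the representatives differ
only by swaps. For $n=3$ at most one of the two swaps is available, and for
$n\geq4$ they act on disjoint positions. So level $1$ has two cuts if there is
a left swap, level $n-1$ has two cuts if there is a right swap, and otherwise a
level has one cut. Any two cuts of different levels come from a common
representative, which gives (a).

In a $P$-link $(i,j,l)$ the prefix $\lambda_i$ is a letter, and $i$ determines
$j$ and $l$. So without a left swap there is at most one $P$-link. If
$\br=ab\bz=ba\bz$ with $a\ne b$, the two inner occurrences displayed give the
two links in (b). The case of $Q$-links is dual.

The $R$-links correspond to the \emph{borders} of $\br$, the proper prefixes
that are also suffixes. A border has length at most two, since otherwise its
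second letter would have two inner occurrences. Suppose that there are two
borders. If both are letters, then both swaps are available and involve these
two letters, so their product is a border. Thus in any case some border $\bb$
has length two. If either swap is available, then $\bb=ab=ba$ is the swapped
pair. Both swaps are then available, so $n\geq4$, and $a$ has inner occurrences
at the positions $2$ and $n-1$, which is impossible. Hence $\br$ has a single
representative $r_1\cdots r_n$, with borders of lengths one and two. This gives
$r_2=r_n=r_1=r_{n-1}$, so $n=3$ and $\br$ is a cube. This proves (c).

For (d), a swap gives a $P$- or $Q$-link. If there is no swap, the unique
representative repeats a letter, and one of the two positions is at an end.
\end{proof}

For a hexagon $\Delta=aba=bab$, name the four cuts by their prefixes. Then
$C(\Delta)$ is as follows:
\begin{equation}\label{eq:hex}
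\begin{array}{ll}
 a<ab,\quad b<ba;& R:\ (a,ab),\ (ab,b),\ (b,ba),\ (ba,a);\\[2pt]
 P:\ (a,b,ba),\ (b,a,ab);\qquad& Q:\ (ab,ba,b),\ (ba,ab,a).
\end{array}
\end{equation}
Interchanging $a$ and $b$ is an automorphism. In each of the four relations,
the entry in any one position determines the whole tuple.

\section{Nonfinite basability}\label{sec:neg}

Throughout this section we use the words
\[
 \be_i=x_iy_ix_{i+1}\quad(i\text{ odd}),\qquad
 \be_i=x_{i+1}y_ix_i\quad(i\text{ even}).
\]
Let $I$ be a set of indices that is \emph{independent}, meaning that it has no
two consecutive members. Given a nonzero product $abcd$ in a flat semiring, or
a slider $abc$, we define a test $\varphi_I$ with that root by the
corresponding row of the table below. The last three columns give the value of
$y_i$ according to which of $i,i+1$ lies in $I$.
\[
\begin{array}{c|cc|cc|ccc}
 &\multicolumn{2}{c|}{x_i,\ i\text{ odd}}
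 &\multicolumn{2}{c|}{x_i,\ i\text{ even}}
 &\multicolumn{3}{c}{y_i}\\
 \text{root}&i\notin I&i\in I&i\notin I&i\in I
 &\text{neither}&\text{the odd one}&\text{the even one}\\ \hline
 abcd&a&ab&d&cd&bc&c&b\\
 abc&b&a&c&a&a&b&c
\end{array}
\]
Every $\be_i$ passes every $\varphi_I$.

\begin{lemma}\label{lem:cycle}
Take indices modulo $2n$, where $n\geq3$. Use the second row in $S(abc)$, or
the first row in a flat semiring $A$ with $A^5=\{0\}$. Then a word that passes
all the $\varphi_I$ is a rearrangement of some $\be_i$.
\end{lemma}

\begin{proof}
Let $\bv$ be such a word. Say that $x_i$ is \emph{heavy} for $I$ if $i\in I$,
and that $y_i$ is heavy if $i,i+1\notin I$. Each variable is heavy for some
$I$. We claim that $\bv$ has length three and has, for each $I$, at most one
occurrence of a heavy variable. For the second row this is clear, because the
representatives of the slider are rearrangements of $abc$ and the heavy
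variables are those with value $a$.

For the first row, heavy variables have values in $A^2$. So the length of $\bv$
plus the number of heavy occurrences is at most four, and it remains to exclude
lengths one and two. The value of a variable labels an interval in a
factorization of the root into three factors, so by nilpotence it is not the
root. If $\bv$ were the square of a variable, then one of $aa=abab$, $dd=cdcd$,
$bb=bcbc$ would hold with nonzero value. Cancellation would give $a=bab$,
$d=cdc$ or $b=cbc$, contradicting nilpotence. Finally, passing from
$I=\varnothing$ to $I=\{j\}$ changes the values of precisely
$x_j,y_{j-1},y_j$. Given two distinct variables, we can choose $j$ so that
exactly one of them changes, and then their product cannot pass both tests.
This proves the claim.

Take for $I$ the empty set, the set of odd indices and the set of even indices.
We find that $\bv$ consists of one $y_i$, one $x_j$ with $j$ odd, and one $x_j$
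with $j$ even. For each of these two indices $j$, the choice $I=\{j\}$ shows
that $j\in\{i,i+1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Take indices $1,\dots,2n$ modulo $2n$. Introduce further variables $x_i'$, and
obtain $\be_i'$ from $\be_i$ by replacing each $x_j$ with $x_j'$. We first show
that $\cG$ satisfies
\begin{equation}\label{eq:ladder}
 \be'_{2n}\ \preceq\ \sum_{i=1}^{2n}\be_i+\sum_{i=1}^{2n-1}\be_i' .
\end{equation}
If the right side has a nonzero value $\omega$ in $\flat(G)$, then all
variables have values in $G$. Put $g_i=x_i'x_i^{-1}$ for odd $i$ and
$g_i=\omega(x_i')^{-1}x_i\omega^{-1}$ for even $i$. Given that $\be_i=\omega$,
the equation $\be_i'=\omega$ is equivalent to $g_i=g_{i+1}$. Hence
$g_1=\dots=g_{2n}$, and so $\be_{2n}'=\omega$.

We apply Lemma~\ref{lem:criterion} to \eqref{eq:ladder}, with
$F=\{1,\dots,2n-1\}$. The variety $\cV$ contains $A/A^5$ or $S(\br)$, so the
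tests $\varphi_I$ of Lemma~\ref{lem:cycle} are available. Extend them by giving
$x_i'$ the value of $x_i$. By (F1), some flat member of $\cV$ fails \eqref{M}.
It has elements with
\[
 \xi\eta\zeta=\xi'\eta\zeta'=\omega'\ne0,\qquad \xi'\eta\zeta\ne\omega' .
\]
For $0\leq f\leq 2n$ define a test $\psi_f$ with root $\omega'$ as follows.
Send every $y_i$ to $\eta$, and send $x_i$ to $\xi$ for odd $i$ and to $\zeta$
for even $i$. If $i>f$, give $x_i'$ the value of $x_i$. If $i\leq f$, send
$x_i'$ to $\xi'$ for odd $i$ and to $\zeta'$ for even $i$. Let $\Phi$ consist
of $\psi_0$, $\psi_{2n}$ and all $\varphi_I$, and put
$\Phi_f=\Phi\cup\{\psi_f\}$ for $f\in F$.

Suppose that $\bv$ passes all tests in $\Phi$. By Lemma~\ref{lem:cycle},
deleting the primes turns $\bv$ into a rearrangement of some $\be_i$. This
gives (i). If $i<2n$ and $f\ne i$, then $\psi_f$ agrees with $\psi_0$ or with
$\psi_{2n}$ on the variables of $\bv$, so $\bv$ passes $\psi_f$. If $i=2n$,
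then all $\psi_f$ with $f\in F$ agree on the variables of $\bv$. This gives
(ii). The summands in \eqref{eq:ladder} pass all tests in $\Phi$, and
$\be_{2n}$ passes every $\psi_f$, whereas $\be_{2n}'=x_1'y_{2n}x_{2n}'$ has
value $\xi'\eta\zeta$ under $\psi_f$ for each $f\in F$. This gives (iii).
\end{proof}

\begin{corollary}\label{cor:interval}
If an element $\bw$ of an Artin monoid is not internally linear, then every
variety $\cV$ with $S(\bw)\in\cV\subseteq\cG$ is nonfinitely based.
\end{corollary}

\begin{proof}
The semiring $A=S(\bw)$ fails \eqref{M}. If $\ell(\bw)\geq4$, then a factor of
length four lies in $A^4\setminus A^5$. Otherwise $\bw$ is a slider, by
Lemma~\ref{lem:linear}. Apply Theorem~\ref{thm:groups}.
\end{proof}

We turn to the two obstructions that are compatible with \eqref{M}. A slider
allows us to encode a cycle of implications.

\begin{proposition}\label{prop:slider}
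If all elements of $W$ are internally linear and $W$ contains a slider, then
$S(W)$ is nonfinitely based.
\end{proposition}

\begin{proof}
Take indices modulo $2n$, where $n\geq3$. Put $\bq=s_1\bar s_3z$ and
\begin{align*}
 \bu=xyz+yxz+yzx
 &+\sum_{i\text{ odd}}(s_i\bar s_iz+\bar s_is_iz+s_iy_i\bar s_{i+1})\\
 &+\sum_{i\text{ even}}(ys_i\bar s_i+y\bar s_is_i+\bar s_{i+1}y_is_i).
\end{align*}
To see that $S(W)$ satisfies $\bq\preceq\bu$, suppose that $\bu$ has value
$\br\ne0$, and denote values by the names of the variables. By
Lemma~\ref{lem:linear}(b), $x,y,z$ are letters. Hence $\ell(\br)=3$ and all
variables are letters. Also $x$ commutes with $y$ and $z$. If $x=y=z$, then all
variables are equal and $\bq=\br$. If $x$ equals exactly one of $y,z$, then
$\br=xxe=exx$ for a letter $e\ne x$, contradicting internal linearity.
Otherwise $\br$ is a slider, and each representative contains $x$ once. By
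cancellation, $\{s_i,\bar s_i\}$ is $\{x,y\}$ for odd $i$ and $\{x,z\}$ for
even $i$. If $s_i=x$, then the summand containing $y_i$ shows that
$\bar s_{i+1}\ne x$, so $s_{i+1}=x$. Going round the cycle, either all $s_i$
equal $x$ or none does. Thus $s_1=s_3$ and $\bq=\br$.

Now let $abc\in W$ be a slider. If $bc=cb$, then $abc=cba$ would not be
internally linear. So $b\ne c$, and the representatives are $abc$, $bac$ and
$bca$. Let $F$ be the set of all indices. The family $\Phi_f$ has one test with
root $abc$ for each $t\in\{0,1\}^{2n}$ satisfying $t_i\leq t_{i+1}$ for all
$i\ne f$. This test sends $x,y,z$ to $a,b,c$. It sends $\{s_i,\bar s_i\}$ onto
$\{a,b\}$ for odd $i$ and onto $\{a,c\}$ for even $i$, with $s_i\mapsto a$
exactly when $t_i=1$. For $i\ne f$ the values of $s_i$ and $\bar s_{i+1}$
differ, and $y_i$ is sent to the remaining one of $a,b,c$. The value of $y_f$
is arbitrary.

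The summands of $\bu$ that omit $y_f$ are accepted by $\Phi_f$. We show that no
other word is, and then Lemma~\ref{lem:criterion} applies. An accepted word
$\bv$ has length three and produces exactly one $a$ in each test. The numbers
of letters $a$ contributed by $x,y,z,s_i,\bar s_i,y_i$ are, respectively,
\[
 1,\quad 0,\quad 0,\quad t_i,\quad 1-t_i,\quad t_{i+1}-t_i .
\]
If $x$ occurs in $\bv$, the other two variables must lie in $\{y,z\}$.
Otherwise the two constant vectors $t$ show that $\bv$ consists of one $s_j$,
one $\bar s_i$, and a third variable, which is $y$, $z$ or some $y_l$. The
permitted vectors $t$ span $\mathbb R^{2n}$. Therefore $i=j$ if the third
variable is $y$ or $z$, and $(j,i)=(l,l+1)$ if it is $y_l$. Finally, in each
test the letters $b$ and $c$ must both be produced, with $b$ before $c$. This
leaves only summands of $\bu$.
\end{proof}

The last obstruction combines two elements of $W$. One keeps a long path from
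collapsing, and a hexagon transmits information along it.

\begin{proposition}\label{prop:hexagon}
If $W$ satisfies conditions $(1)$ and $(2)$ of Theorem~\ref{thm:main} but not
condition $(3)$, then $S(W)$ is nonfinitely based.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:linear}, each element of $W^{\leq}$ is layered or a hexagon.
Let $pqp=qpq$ be a hexagon in $W$, and let $\br\in W$ be a nonplain element of
length at least four. Reversal is an anti-automorphism of $\Art$ that exchanges
$P$- and $Q$-links, and it affects neither the hypotheses nor finite
basability. By Lemma~\ref{lem:layered}(d), we may therefore assume that
$C(\br)$ has a $P$-link (case P), or that some letter is both a prefix and a
suffix of $\br$ (case R). We now use integer indices $0,\dots,2n$, with $n$
large. For $j\in\{0,2n\}$ put
\[
 \bmm_j=
 \begin{cases}
 s_jt_jx_j+t_ju_jv_j&\text{in case P},\\
 s_jt_jx_j+x_ju_jv_j&\text{in case R},
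 \end{cases}
\]
and consider
\begin{equation}\label{eq:path}
 s_0t_0x_{2n}\ \preceq\ \bmm_0+\bmm_{2n}+\sum_{i=0}^{2n-1}\be_i .
\end{equation}

Suppose that the right side has value $\br'\ne0$ in $S(W)$. We show that $x_0$
and $x_{2n}$ have equal values, which proves \eqref{eq:path} in $S(W)$. If
$\br'$ is a hexagon, each $\be_i$ forces $x_i=x_{i+1}$. Let $\br'$ be layered.
In case P, the cut $(s_jt_j,x_j)$ is the pivot of a $P$-link, so it is unique
by Lemma~\ref{lem:layered}(b). In case R, the value of $x_j$ is a border of
length at most $\ell(\br')-2$. It is unique by Lemma~\ref{lem:layered}(c), or
by its length if $\br'$ is the cube of a letter.

We construct tests with root $\br$. Give the variables of $\bmm_0$ and
$\bmm_{2n}$ fixed values that make their summands equal to $\br$; this is
possible in the respective cases. Write $\br=abcd$, where $a$ is a letter and
$b,c,d$ are nonidentity elements. For each independent
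$I\subseteq\{2,\dots,2n-2\}$, evaluate $x_1,\dots,x_{2n-1}$ and
$y_1,\dots,y_{2n-2}$ by the first row of the table. Then $x_1$ and $x_{2n-1}$
have value $a$. By Lemma~\ref{lem:layered}(a), the cut $(a,bcd)$ lies below the
cuts $(s_jt_j,x_j)$. So there are values of $y_0$ and $y_{2n-1}$, independent
of $I$, for which $\be_0$ and $\be_{2n-1}$ pass. Call the resulting test
$\varphi_I$.

Next let $\sigma$ be the test with root $pqp$ that sends all $x_i,s_j$ to $p$
and all $y_i,t_j$ to $q$, and sends $(u_j,v_j)$ to $(p,q)$ in case P and to
$(q,p)$ in case R. Obtain $\bar\sigma$ by interchanging $p$ and $q$. Let $\Phi$
consist of $\sigma$, $\bar\sigma$ and the $\varphi_I$. Every summand in
\eqref{eq:path} passes these tests. For $f\in F=\{2,\dots,2n-3\}$, let $\psi_f$
agree with $\sigma$ on the variables with subscript at most $f$, and with
$\bar\sigma$ on the others. Put $\Phi_f=\Phi\cup\{\psi_f\}$.

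Let $\bv$ pass all tests in $\Phi$. The test $\sigma$ shows that $\bv$ has
length three. For $2\leq j\leq 2n-2$, compare the lengths of its values under
$\varphi_\varnothing$ and $\varphi_{\{j\}}$. We find that $x_j$ occurs in $\bv$
as often as $y_{j-1}$ and $y_j$ together. Hence, if $\bv$ contains $y_i$ with
$i\in F$, then it is a rearrangement of $\be_i$. For $f\ne i$ it then passes
$\psi_f$, which agrees with $\sigma$ or $\bar\sigma$ on its variables. If $\bv$
contains no such $y_i$, then each of its subscripts is at most $2$ or at least
$2n-2$, and all $\psi_f$ agree on its variables. This proves (i) and (ii) of
Lemma~\ref{lem:criterion}. Each summand omitting $y_f$ passes $\psi_f$, while
$s_0t_0x_{2n}$ is sent to $p\cdot q\cdot q\ne pqp$. This proves (iii).
\end{proof}

\section{Finite basability}\label{sec:pos}

In this section $W$ satisfies conditions (1)--(3) of Theorem~\ref{thm:main}.
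By Lemma~\ref{lem:linear}, every element of $W^{\leq}$ is layered or is a
hexagon belonging to $W$.

Let $T$ be a finite nilpotent flat semiring satisfying all identities of $S(W)$
in at most $k$ variables, where $k\geq5$. Let $0\ne\omega\in T$ and
$N=C(T,\omega)$. We call a quantity \emph{bounded} if it has an upper bound
that depends on $W$ alone, and not on $k$, $T$ or $\omega$. A set is bounded if
its size is. Lemma~\ref{lem:local} will be applied only to bounded sets, and we
take $k$ large enough for these applications. The words \emph{minimal},
\emph{maximal} and \emph{isolated} refer to the order on cuts, without $\bot$
and $\top$.

A \emph{realization} of a set $U\subseteq N$ in an element $\br\in W^{\leq}$ is
a map $f\colon U\to C(\br)$ that preserves the strict order and the links
contained in $U$, with their colours. We set $f(\bot)=\bot$ and
$f(\top)=\top$. A \emph{mismatch} of length $t$ is a sequence of intervals
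$[p_1,q_1],\dots,[p_t,q_t]$ of $N$ with
$\mu_{p_1q_1}\cdots\mu_{p_tq_t}\ne\omega$. We write $E$ for the set of cuts
among the $p_\nu,q_\nu$. A realization $f$ in $\br$ of a set containing $E$
\emph{detects} the mismatch if
\[
 \mu_{f(p_1)f(q_1)}\cdots\mu_{f(p_t)f(q_t)}\ne\br .
\]
Our aim is to detect every mismatch by a realization of the whole of $N$.

\begin{lemma}\label{lem:local}
Let $U\subseteq N$ and $(|U|+2)^2\leq k$. Every mismatch with $E\subseteq U$ is
detected by a realization of $U$. In particular, any two distinct cuts in $U$
have different images under some realization of $U$.
\end{lemma}

\begin{proof}
Take a variable $x_e$ for each label $e$ of an interval with ends in
$U\cup\{\bot,\top\}$, and put
\[
 \bu=x_\omega+\sum_{i\in U}x_{\lambda_i}x_{\rho_i}
 +\sum_{i,j\in U,\ i<j}x_{\lambda_i}x_{\mu_{ij}}x_{\rho_j}.
\]
Let $e_1,\dots,e_t$ be the labels in the mismatch. The inequality
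$x_{e_1}\cdots x_{e_t}\preceq\bu$ has at most $k$ variables and fails in $T$.
So it fails in $S(W)$, under an assignment $x_e\mapsto h(e)$. Put
$\br=h(\omega)$ and $f(i)=(h(\lambda_i),h(\rho_i))$. Then $f$ preserves the
order, and $\mu_{f(p)f(q)}=h(\mu_{pq})$. Hence $f$ preserves links and detects
the mismatch. For the last claim use the mismatch $[\bot,i],[j,\top]$.
\end{proof}

A \emph{block} is a connected component of the graph on $N$ formed by the
arrows. A cut that lies on no arrow is a block by itself.

\begin{lemma}\label{lem:blocks}
The blocks of $N$ have bounded size.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:layered} and \eqref{eq:hex}, for each $\br\in W^{\leq}$ at
most six cuts of $C(\br)$ lie on arrows, and the arrows of each colour form a
partial injection. By Lemma~\ref{lem:local}, applied to the entries of two
links, the arrows of each colour in $N$ also form a partial injection. So the
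graph has degree at most six.

A path in the graph spells a word in the three colours and their inverses.
There are finitely many triples of partial injections of a six-element set.
Hence there is an absolute constant $c$ such that every such word of length $c$
has two different nonempty prefixes that induce the same partial map for every
triple. Take a path with $c$ steps, and let $U$ consist of the entries of links
giving its arrows. The two cuts reached after these prefixes have the same
image under every realization of $U$, so they coincide by
Lemma~\ref{lem:local}. Thus every block has diameter less than $c$.
\end{proof}

The next two lemmas show that if a short mismatch cannot be detected on $N$,
then this is already visible on a bounded subset.

\begin{lemma}\label{lem:obstruct-layered}
Suppose that a mismatch of length at most seven is detected by no realization
of $N$. Then there is a bounded set $U\supseteq E$ such that no realization of
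$U$ in a layered element detects it.
\end{lemma}

\begin{proof}
\emph{Mark} each cut with the following information: whether it is the pivot of
a $P$-link, whether it is the pivot of a $Q$-link, whether it is minimal,
whether it is maximal, and which of the $p_\nu,q_\nu$ are equal to it. By
Lemma~\ref{lem:blocks}, the blocks, with their coloured arrows and marks, fall
into a bounded number of isomorphism classes. Let $B$ be the union of one block
from each class. Choose $\tau\colon N\to B$ that is the identity on $B$ and
maps every block isomorphically onto the chosen block of its class. The marks
ensure that $E\subseteq B$. Let $\tau$ also fix $\bot$ and $\top$.

The \emph{anchors} are $\bot$, $\top$, and the nonisolated cuts that lie in $E$
or occur in a link. Let $K$ be the set of anchors; note that $i\in K$ if and
only if $\tau(i)\in K$. For $s,s'\in\tau(K)$, let $\delta(s,s')$ be the largest
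number of steps in a chain from a point of $\tau^{-1}(s)$ to a point of
$\tau^{-1}(s')$. If there is no such chain, put $\delta(s,s')=0$.

A \emph{placement} is a map $g\colon B\to C(\br)$, with $\br\in W^{\leq}$
layered and with $\bot,\top$ fixed, such that
\begin{itemize}
\item $g$ preserves coloured arrows;
\item $g$ sends each cut marked as a pivot to a pivot of the same colour;
\item $g(p_\nu)<g(q_\nu)$ for all $\nu$, and the labels of these intervals have
product different from $\br$.
\end{itemize}
Let $\varepsilon$ be a matrix of nonnegative integers indexed by $\tau(K)$. The
placement \emph{accommodates} $\varepsilon$ if
$\lev g(s')-\lev g(s)\geq\varepsilon(s,s')$ whenever $\varepsilon(s,s')>0$.

We claim that no placement accommodates $\delta$. Suppose that $g$ does. Define
$f=g\circ\tau$ on the anchors and on the isolated cuts. For
$z\in N\cup\{\bot,\top\}$ put
\[
 L(z)=\max\{\lev f(p)+\dist(p,z)\mid p\in K,\ p\leq z\},
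\]
where $\dist(p,z)$ is the largest number of steps in a chain from $p$ to $z$.
The function $L$ is strictly increasing. Since $g$ accommodates $\delta$, we
have $L(z)=\lev f(z)$ for $z\in K$. In particular $0<L(z)<\ell(\br)$ for every
cut $z$. Send each remaining cut $z$ to any cut of level $L(z)$. By
Lemma~\ref{lem:layered}(a), $f$ now preserves the order. It preserves arrows
and pivots, and $C(\br)$ has at most one pivot of each colour, so $f$ preserves
links. It agrees with $g$ on $E$, and therefore detects the mismatch. This
contradiction proves the claim.

Consider the set of matrices accommodated by no placement. It depends only on
$W$, on the isomorphism type of $B$ with its arrows and marks, on $t$, and on
which $p_\nu,q_\nu$ equal $\bot$ or $\top$. With $W$ fixed, there are finitely
many possibilities for these data. By (F4), the minimal members of all these
sets have bounded entries. Hence some $\varepsilon\leq\delta$ with bounded
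entries is accommodated by no placement.

For each positive entry $\varepsilon(s,s')$, choose a chain with that many
steps from $\tau^{-1}(s)$ to $\tau^{-1}(s')$. Let $U$ contain $B$ and the cuts
of these chains. For each cut $i$ that lies in $B$ or is an end of a chosen
chain, put the following witnesses into $U$ as well: the entries of one link
for each arrow at $i$ and for each pivot mark of $i$, a cut above $i$ if there
is one, and a cut below $i$ if there is one. The set $U$ is bounded.

Suppose that a realization $f$ of $U$ in a layered $\br$ detects the mismatch.
Its restriction to $B$ is a placement. We show that $\lev f(i)=\lev f(\tau(i))$
for each end $i$ of a chosen chain. If $i\in E\cup\{\bot,\top\}$, then
$\tau(i)=i$. Otherwise $i$ and $\tau(i)$ occupy the same position in links of
the same colour contained in $U$. When $\ell(\br)\geq4$, this determines the
level of the image, by Lemma~\ref{lem:layered}(b),(c). When $\ell(\br)\leq3$,
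we use instead that $i$ is not isolated. Either both cuts are nonmaximal in $U$
and go to level $1$, or both are nonminimal in $U$ and go to level $2$. The
chosen chains now show that $f|_B$ accommodates $\varepsilon$, a contradiction.
\end{proof}

Condition (3) is used only in the following lemma.

\begin{lemma}\label{lem:obstruct-hex}
Under the hypothesis of Lemma~\ref{lem:obstruct-layered}, there is a bounded
set $U\supseteq E$ such that no realization of $U$ in a hexagon detects the
mismatch.
\end{lemma}

\begin{proof}
We may assume that $W$ contains a hexagon $\Delta$. All hexagons give
isomorphic semirings, so it is enough to consider $\Delta$. If $N$ has a chain
of three cuts, take these together with $E$. Assume from now on that it has
none.

\emph{Step 1.} Call a layered $\br\in W^{\leq}$ \emph{wide above} if $C(\br)$
has at least two nonminimal cuts, and \emph{wide below} if it has at least two
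nonmaximal cuts. We show that some set $U_0$ of at most three cuts has no
realization in an element that is wide above, or has none in an element that is
wide below.

By condition (3), an element that is wide above is either plain or has exactly
two representatives $abc$ and $acb$. In the second case $a\notin\{b,c\}$, as
the element is not a slider. In both cases
\begin{itemize}
\item[$(*)$] all representatives begin with the same letter and contain it
nowhere else.
\end{itemize}
Such an element therefore has no $P$- or $R$-links. Dually, an element that is
wide below has no $Q$-links. So if $N$ has a link, its entries serve as $U_0$.
If one of the two kinds of wide element is absent from $W^{\leq}$, take
$U_0=\varnothing$.

It remains to exclude the case in which $N$ has no links and there are elements
$\br_1$, wide above, and $\br_2$, wide below. Send the nonminimal cuts of $N$
to arbitrary nonminimal cuts of $C(\br_1)$, the isolated cuts anywhere, and the
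other cuts to a cut of level $1$. Every such map is a realization of $N$. These
maps and their duals in $\br_2$ separate the cuts of $N$. None of them detects
the mismatch, so under each of them the labels of $[f(p_\nu),f(q_\nu)]$ form a
factorization of $\br_1$ or $\br_2$. By $(*)$, $p_\nu=\bot$ exactly when
$\nu=1$. Dually, $q_\nu=\top$ exactly when $\nu=t$. The other intervals are
inner, and inner occurrences are unique. Hence each of these maps sends both
$q_\nu$ and $p_{\nu+1}$ to the cut following the $\nu$th factor, for
$1\leq\nu<t$. By separation $q_\nu=p_{\nu+1}$. But then the labels in the
mismatch have product $\omega$, which is false.

By symmetry, we assume that $U_0$ has no realization in an element that is wide
above.

\emph{Step 2.} By a \emph{tuple} we now mean a link or a pair of cuts $i<j$.
Two cuts are adjacent if they occur in a common tuple. A subset of $N$ is
\emph{connected} if it is connected by the tuples contained in it. By
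\eqref{eq:hex}, a realization of a connected set in $\Delta$ is determined by
any one of its values. We show that the connected components of $N$ have
bounded diameter.

Let $\beta$ bound the size of a block. Suppose that two cuts are at distance
$3\beta+2$. Choose a tuple for each step of a shortest path between them, and
let $V$ be the set of entries of these tuples. Among any $\beta$ consecutive
steps, some tuple is not an $R$-link, so it contains two comparable cuts.
Choose three such steps, no two of them consecutive. Their tuples are disjoint,
because the path is shortest. Thus $V$ contains three distinct cuts that are
nonminimal in $V$.

Now $C(\Delta)$ has only two nonminimal cuts, and its automorphism exchanges
them. So any two realizations of $V$ in $\Delta$ are equal or differ by this
automorphism. Hence some two of our three cuts are identified by all of them.
By Step 1, a realization of $V\cup U_0$ in a layered element identifies all
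three cuts. This contradicts Lemma~\ref{lem:local} for $V\cup U_0$.

\emph{Step 3.} In this step all realizations are in $\Delta$. Choose a base cut
$o$ in each component. By Step 2, each cut $z$ of the component lies with $o$
in a bounded connected set $G_z$. Call $v\in C(\Delta)$ \emph{forbidden} for
the component if no realization of the component sends $o$ to $v$. In that case
some bounded set $Z_v\ni o$ has no realization sending $o$ to $v$. Indeed,
either some $G_z$ has none, or each $G_z$ has exactly one. In the latter case
the values so assigned to the cuts $z$ violate some tuple, and we take the
union of the $G_z$ over its entries.

If all four values are forbidden for some component, let $U$ be the union of
$E$ and the four sets $Z_v$. Then $U$ has no realization. Otherwise every
component has a realization. Let $U$ be the union of the $G_z$ with $z\in E$
and of all the sets $Z_v$ belonging to components that meet $E$. A realization
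of $U$ sends the base cuts of these components to values that are not
forbidden. It therefore agrees on $E$ with a realization of $N$, and so does
not detect the mismatch.
\end{proof}

\begin{lemma}\label{lem:detect}
Every mismatch is detected by a realization of $N$.
\end{lemma}

\begin{proof}
If a mismatch of length at most seven were undetected, the union of the sets
given by Lemmas~\ref{lem:obstruct-layered} and~\ref{lem:obstruct-hex} would
contradict Lemma~\ref{lem:local}. The mismatches $[\bot,\top],[\bot,\top]$ and
$[\bot,i],[j,\top]$, for $i\ne j$, now show that realizations of $N$ exist and
separate cuts.

Take an undetected mismatch of least length $t\geq8$. For every realization $f$
of $N$ in an element $\br$, the labels of $[f(p_\nu),f(q_\nu)]$ form a
factorization of $\br$. In particular $\ell(\br)\geq8$, so $\br$ is layered,
and no $[p_\nu,q_\nu]$ is $[\bot,\top]$. Fix one such $f$. If $1<\nu<t$ and
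$p_\nu=\bot$, then the cut following the $\nu$th factor is the pivot of a
$P$-link of $C(\br)$. By Lemma~\ref{lem:layered}(b), this happens for at most
one $\nu$. Dually, $q_\nu=\top$ for at most one $\nu$ with $1<\nu<t$.

Hence for some $\nu\in\{2,4,6\}$ both $[p_\nu,q_\nu]$ and
$[p_{\nu+1},q_{\nu+1}]$ are inner. Uniqueness of inner occurrences gives
$f(q_\nu)=f(p_{\nu+1})$ for every realization $f$ of $N$, so
$q_\nu=p_{\nu+1}$. Replacing the two intervals by $[p_\nu,q_{\nu+1}]$ gives a
shorter undetected mismatch, a contradiction.
\end{proof}

\begin{theorem}\label{thm:positive}
If $W$ satisfies conditions $(1)$--$(3)$ of Theorem~\ref{thm:main}, then $S(W)$
is finitely based.
\end{theorem}

\begin{proof}
Take $k$ large enough for the preceding lemmas and for a basis in (F1) to be
written in $k$ variables. Let $\cV_k$ be the variety of ai-semirings defined by
the identities of $S(W)$ in $k$ variables. A word of length greater than $k+2$
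in $k$ variables has the form $\bx y^2\bz$ or $\bx y\bz y\bt$ with
$\bx,\bz,\bt$ nonempty, so it vanishes identically in $S(W)$. The
$k$-generated free algebra of $\Var(S(W))$ is therefore finite, and $\cV_k$ is
finitely based by (F3). It suffices to show that an inequality $\bq\preceq\bu$
failing in $\cV_k$ fails in $S(W)$.

By (F1), it fails in a flat member $T$ of $\cV_k$, which we may take to be
finitely generated. The inequalities $w\preceq xy^2z$ and $w\preceq xyzyt$ hold
in $T$, so all sufficiently long products of generators are zero. Thus $T$ is
finite and nilpotent. Let $\theta$ be an assignment in $T$ with
$\theta(\bu)=\omega\ne0$ and $\theta(\bq)\ne\omega$, and put $N=C(T,\omega)$.

Let $f$ be a realization of $N$ in $\br$. Since $f$ preserves links, the rule
$h(\mu_{pq})=\mu_{f(p)f(q)}$ is a well-defined map on labels. Each summand of
$\bu$ gives a factorization of $\omega$, and hence a chain from $\bot$ to
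$\top$. So $\theta(x)$ is a label for each variable $x$ of $\bu$, and the
assignment $x\mapsto h(\theta(x))$ gives $\bu$ the value $\br$ in $S(W)$. Send
all other variables to $0$. If $\bq$ contains one of them, then the inequality
fails, whichever $f$ we chose. Otherwise the values under $\theta$ of the
successive variables of $\bq$ are the labels of a mismatch. By
Lemma~\ref{lem:detect} we can choose $f$ to detect it, and then the value of
$\bq$ is not $\br$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (1) fails, then $S(W)$ is nonfinitely based by
Corollary~\ref{cor:interval}. If (1) holds and (2) fails, apply
Proposition~\ref{prop:slider}. If (1) and (2) hold and (3) fails, apply
Proposition~\ref{prop:hexagon}. If all three conditions hold, then $S(W)$ is
finitely based by Theorem~\ref{thm:positive}.
\end{proof}

\end{document}
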